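\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathbb D}

\title{The Jumps of Topological Entropy for the Lozi Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yildiz \cite{Y} showed that the entropy of the Lozi maps jumps from zero to more than $0.1203$ across a short piece of the line $a=1+b$ near $b=0.4$. We find the full range and the exact size of this jump, for both orientations. On $a=1+|b|$, $0<|b|\le1$, the entropy vanishes exactly when $-0.3027\ldots\le b\le0.4476\ldots$. At each of these parameters it jumps to a positive limit, given by the entropy of an explicit piecewise affine map. This limit can exceed $0.2406$. Jumps also occur at parameters of positive entropy. On the whole family the entropy is lower semi-continuous, and it is continuous off countably many algebraic curves. Off one segment and a finite set, the optimal bound for a jump is $\frac13\log2$.
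\end{abstract}

\section{Introduction}
The dependence of entropy on a piecewise affine surface homeomorphism is only partly understood. Buzzi \cite{B} proved lower semi-continuity on compact surfaces and asked about upper semi-continuity. Yildiz \cite{Y} found a counterexample among the Lozi maps. His example leads to the following problem.

\medskip
\noindent\textbf{Question:} \emph{Where does the entropy of the Lozi maps jump, and by how much?}
\medskip

We first fix notation. Put $x^\pm=\max(\pm x,0)$. The Lozi maps and their skew versions are
\[
\LL_{a,b}(x,y)=(1-a|x|+by,\ x),\qquad
F_{\tau,\rho,\delta}(x,y)=(1-\tau x^--\rho x^+-\delta y,\ x),
\]
with $b,\delta\ne0$. Thus $\LL_{a,b}=F_{a,a,-b}$. We write $h(F)$ for the topological entropy on the one-point compactification of the plane, and $h(a,b)=h(\LL_{a,b})$. Since $\LL_{a,b}^{-1}$ is conjugate to $\LL_{a/|b|,1/b}$, we state our results for $0<|b|\le1$.

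For piecewise monotone interval maps, entropy is lower semi-continuous \cite{MSz}. Its upward jumps are governed by the proportion of turning points on periodic orbits, and for unimodal maps it is continuous wherever it is positive \cite{M2}. For $C^\infty$ diffeomorphisms of compact surfaces it is continuous \cite{K,N,Yo}.

For Lozi maps, regions of zero entropy inside $1-b<a<1+b$ were found in \cite{Y0,MS,KK}. The last two papers also report an observation of Ishii and Sands: at $(1.6,0.61)$ there is a saddle of period six with transverse homoclinic points. Lower semi-continuity, which does not follow directly from the compact case, was left open in \cite{Y}. The strongest result on jumps known to us is the following.

\begin{Theorem}[\cite{Y}]
For $b$ near $0.4$ we have $h(1+b,b)=0$, and $h(1+b+\epsilon,b)>0.1203$ for all small $\epsilon>0$.
\end{Theorem}

Let $b_-=(3-\sqrt{13})/2=-0.3027\ldots$, and let $b_+=0.4476\ldots$ be the positive root of $b^2(b+1)(b+3)=1$. Define $J(b)=h(G_b)/p$, where
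\[
\begin{array}{lll}
G_b=F_{1+b^2,\ 1+4|b|+b^2,\ b^2}, & p=2, & \text{if } b<0,\\[2pt]
G_b=F_{1+b^4,\ (1+b)^4-2b^2,\ b^4}, & p=4, & \text{if } b>0.
\end{array}
\]

\begin{Theorem}[\textbf{Main Theorem}]\label{main}
Let $0<|b|\le1$.
\begin{itemize}
\item[(i)] $h(1+|b|,b)=0$ if and only if $b_-\le b\le b_+$.
\item[(ii)] For every such $b$ we have $J(b)>0$, and $h(a',b')\to J(b)$ as $(a',b')\to(1+|b|,b)$ with $a'>1+|b'|$. If $b\ne b_\pm$, the limit through $a'\le1+|b'|$ is $0$.
\item[(iii)] $0.152<J(0.4)<0.165$ and $J(b_-)\ge\frac12\log\frac{1+\sqrt5}2>0.2406$. On $[b_-,0)$ we have $J<0.305$.
\item[(iv)] $h(1+|b|,b)$ tends to $\frac13\log2$ as $b\uparrow b_-$ and to $\frac16\log2$ as $b\downarrow b_+$. If $b\notin[b_-,b_+]$ is close to $b_-$ or $b_+$, then $h$ is positive and discontinuous at $(1+|b|,b)$.
\end{itemize}
\end{Theorem}

By (iv), the theorem on unimodal maps quoted above does not extend to Lozi maps. Our second result concerns the whole parameter space. Define the \emph{jump} at $(a,b)$ by
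\[
j(a,b)=\limsup_{(a',b')\to(a,b)}h(a',b')-h(a,b).
\]

\begin{Theorem}\label{global}
Consider all $a\in\mathbb R$ and $0<|b|\le1$.
\begin{itemize}
\item[(i)] $h$ is lower semi-continuous everywhere.
\item[(ii)] For each $\eta>0$, the set $\{j\ge\eta\}$ lies in finitely many algebraic curves.
\item[(iii)] $h$ is continuous at every $(a,b)\ne(1,-1)$ with $h(a,b)\ge\frac12\log2$.
\item[(iv)] On the segment $\{(1-b,b):b_-\le b<0\}$ we have $j=J(b)$. Off this segment and a finite set, $j\le\frac13\log2$. This constant cannot be lowered.
\end{itemize}
\end{Theorem}

So, with finitely many exceptions, every jump larger than $\frac13\log2$ is one of those in the Main Theorem. We do not list the exceptional parameters, and we do not prove that $J$ is largest at $b_-$.

\section{Topological Entropy}
A \emph{solution} for $F=F_{\tau,\rho,\delta}$ with constant $c$ is a sequence satisfying
\begin{equation}\label{rec}
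x_{n+1}+\delta x_{n-1}=c-\tau x_n^--\rho x_n^+ .
\end{equation}
Unless we say otherwise $c=1$, so that solutions are the orbits $(x_n,x_{n-1})$ of $F$. A solution and its constant may be multiplied by any positive number. A \emph{gap} is the distance between two consecutive zeros of a solution. \emph{Recurrent} means recurrent in both time directions.

Let $\DD$ be the closed disc of nonzero triples $(x_0,x_{-1},c)$ with $c\ge0$, modulo positive factors. Its interior is the plane. By \eqref{rec}, $F$ extends to a homeomorphism of $\DD$ which depends continuously on the parameters. Invariant measures on the boundary circle have zero entropy. By the variational principle, $h(F)$ is the supremum of $h_\mu(F)$ over ergodic probability measures on the plane, or $0$ if there are none.

Let $S=\{x_0=0\}\subset\DD$, and let $\sigma(F)$ be the maximum of $\mu(S)$ over ergodic measures on $\DD$. If $\mu(S)>0$, the mean gap of a $\mu$-typical solution is $1/\mu(S)$. Let $\PP$ be the partition into $\{x_0<0\}$, $S$ and $\{x_0>0\}$, and put $\PP_k^n=\bigvee_{i=k}^nF^{-i}\PP$. In the plane, the atoms of $\PP_0^{n-1}$ and $\PP_{-n}^{-1}$ are convex, and $F,\dots,F^n$ are affine on each atom of $\PP_0^{n-1}$.

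The first assertion below is a version for measures of the lap number formula of \cite{IS,B}.

\begin{Lemma}\label{code}
If $\mu$ is ergodic on $\DD$, then $h_\mu(F)=h_\mu(F,\PP)$. If moreover $\mu(S)>0$, then $h_\mu(F)=0$.
\end{Lemma}
\begin{proof}
We may assume that $\mu$ lives on the plane. Let $\mathcal Q$ be the partition defined by finitely many lines. On an atom of $\PP_0^{n-1}$, the partition $\mathcal Q_0^{n-1}$ is defined by $O(n)$ lines, so it has $O(n^2)$ elements there. Hence $h_\mu(F,\mathcal Q)\le h_\mu(F,\PP)$. An increasing sequence of such partitions generates the Borel sets, which proves the first assertion.

Suppose that $\mu(S)>0$ and $h_\mu(F)>0$. By the Shannon--McMillan--Breiman theorem, the atoms of $\PP_0^\infty$ are null. Those in $S$ are intervals, and only countably many are nondegenerate. So almost every point of $S$ is an atom by itself. Almost every orbit visits $S$ and $F$ is injective, so the same holds for almost every point. Thus $\PP$ is a finite one-sided generator of an invertible system. This forces $h_\mu(F)=0$, a contradiction.
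\end{proof}

The next result is a planar version of the horseshoe theorems of Katok \cite{K} and Buzzi \cite{B}. As in \cite{B}, the invariant manifolds are defined by itineraries.

\begin{Proposition}\label{lsc}
If $0<t<h(F)$, there is a compact subset of the plane in which every $F'$ with parameters near those of $F$ has a compact invariant set of entropy greater than $t$.
\end{Proposition}
\begin{proof}
Take an ergodic $\mu$ with $h_\mu(F)>t$. Almost every orbit avoids $S$. Let $W^s(z)=\PP_0^\infty(z)$ and $W^u(z)=\PP_{-\infty}^{-1}(z)$ be the atoms containing $z$. They are convex and null, and only countably many have interior. So for almost every $z$ each of them lies in a line.

Let $\mu_z$ be the conditional measure on $W^u(z)$. The ergodic theorem, applied to the information of $\PP$ given its past, yields $-\frac1n\log\mu_z(\PP_0^{n-1}(z))\to h_\mu(F)>0$. Hence $\mu_z(W^s(z))=0$ almost everywhere. In particular the $\mu_z$ are nonatomic, so almost every $z$ is an interior point of the interval $W^u(z)$. By symmetry the same is true of $W^s(z)$. Since $z$ lies in the support of $\mu_z$ and $\mu_z(W^s(z))=0$, the two intervals are transverse. Therefore the intervals
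\begin{equation}\label{shrink}
W^u(z)\cap\PP_0^{n-1}(z)\quad\text{and}\quad W^s(z)\cap\PP_{-n}^{-1}(z)
\end{equation}
shrink to $z$.

Choose a set $\Lambda$ of positive measure on which they shrink uniformly, and on which $W^u(z)$ and $W^s(z)$ extend a definite distance on both sides of $z$. Restrict $\Lambda$ so that $z$ and the two directions are nearly constant, and make an affine change of coordinates. We can then assume that each $z\in\Lambda$ is the origin of affine coordinates $(u_z,s_z)$ which differ from the standard ones by at most $1/10$ on $R=[-1,1]^2$, with
\[
\{|u_z|\le10,\ s_z=0\}\subset W^u(z),\qquad \{u_z=0,\ |s_z|\le10\}\subset W^s(z).
\]

Suppose $z$ and $z'=F^nz$ lie in $\Lambda$. Let $A$ be the affine map which equals $F^n$ on the open convex set $C=\PP_0^{n-1}(z)$. It maps $W^u(z)\cap C$ onto $W^u(z')$, and $W^s(z)$ onto $W^s(z')\cap\PP_{-n}^{-1}(z')$. So the equation $q'=Aq$ reads
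\begin{equation}\label{cross}
u_z(q)=\lambda u_{z'}(q'),\qquad s_{z'}(q')=\lambda's_z(q),
\end{equation}
where $|\lambda|,|\lambda'|\le1/10$ for large $n$, by \eqref{shrink}. By convexity, $C$ contains the rhombus $|u_z/\lambda|+|s_z|\le10$. This gives two properties:
\begin{itemize}
\item $R\cap A^{-1}R\subset C$;
\item in the standard coordinates, \eqref{cross} has the form $q_1=\Phi(q,q')$, $q_2'=\Psi(q,q')$, where $\Phi,\Psi$ are continuous and $|\Phi|,|\Psi|<1/2$ on $R\times R$.
\end{itemize}

There are arbitrarily large $n$ with $\mu(\Lambda\cap F^{-n}\Lambda)\ge\mu(\Lambda)^2/2$. By Lemma \ref{code} and the Shannon--McMillan--Breiman theorem, we can fix one for which more than $e^{nt}$ different sets $C$ arise. For these finitely many branches both properties persist when $F$ is replaced by a nearby $F'$. Given any bi-infinite sequence of branches, the Schauder--Tychonoff theorem on $R^{\mathbb Z}$ yields an orbit of $(F')^n$ in $R$ that follows it. The compact sets $R\cap A^{-1}R$ are disjoint, so the resulting invariant set has entropy greater than $t$.
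\end{proof}

For upper bounds we allow a zero to carry either sign. Let $\widehat\DD(F)$ be the compact set of pairs $(z,\varepsilon)\in\DD\times\{\pm1\}^{\mathbb Z}$ such that $\varepsilon_nx_n\ge0$ along the orbit of $z$. Let $\Sigma(F)$ be its projection to the shift space. For an invariant measure on $\widehat\DD(F)$, we write $\mu$ and $\nu$ for the projections to $\DD$ and $\Sigma(F)$. The bound \eqref{upper} below is modelled on the one-dimensional result of \cite{M2}.

\begin{Lemma}\label{usc}
\textup{(a)} Every ergodic measure on $\widehat\DD(F)$ satisfies $h(\nu)\le\max\{h_\mu(F),\mu(S)\log2\}$.

\textup{(b)} Let $F_k\to F$ and $h(F_k)\to t>0$. Then some ergodic measure on $\widehat\DD(F)$ has $h(\nu)\ge t$, and each word in the support of $\nu$ is the sign word of an orbit segment of $F_k$ for infinitely many $k$.

Consequently
\begin{equation}\label{upper}
\limsup_{F'\to F}h(F')\le h(\Sigma(F))\le\max\{h(F),\ \sigma(F)\log2\}.
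\end{equation}
\end{Lemma}
\begin{proof}
(a) We have $h(\nu)\le h_\mu(F,\PP)+H(\varepsilon_0\mid\PP)\le h_\mu(F)+\mu(S)\log2$. One of the last two terms vanishes by Lemma \ref{code}.

(b) Take ergodic measures for $F_k$ with positive entropies tending to $t$. They give $S$ no mass, so they lift to $\widehat\DD(F_k)$, and their projections $\nu_k$ have the same entropies. A weak limit of the lifts is an invariant measure on $\widehat\DD(F)$. Its projection $\nu_\infty$ has entropy at least $t$, because entropy is upper semi-continuous on the shift. Choose an ergodic component whose projection has entropy at least $t$ and support inside that of $\nu_\infty$.

Finally, \eqref{upper} follows because every ergodic measure on $\Sigma(F)$ has an ergodic lift to $\widehat\DD(F)$.
\end{proof}

\section{Lower Bound Techniques}
We obtain lower bounds by constructing uniformly bounded families of solutions with prescribed signs. In each family, different sign sequences give uniformly separated orbits.

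We use the second iterate renormalization studied by Ghosh and Simpson \cite{GS}:
\[
\RR F_{\tau,\rho,\delta}=F_{\rho^2-2\delta,\ \tau\rho+2\delta,\ \delta^2}.
\]
Throughout, $\iota=\tau-1-\delta$, $\kappa=\rho-1-\delta$, $K=\tau+\rho$ and $s_g=1+\delta+\dots+\delta^{g-1}$.

\begin{Lemma}\label{two}
Let $\rho>0$. A sequence with nonnegative odd terms is a solution for $F$ with constant $c$ if and only if $w_k=-x_{2k}$ is a solution for $\RR F$ with constant $\kappa c$ and
\begin{equation}\label{lift}
\rho x_{2k+1}=c+w_{k+1}+\delta w_k .
\end{equation}
\end{Lemma}
\begin{proof}
Equation \eqref{lift} is \eqref{rec} at $n=2k+1$. Substitute it into \eqref{rec} at $n=2k$.
\end{proof}

There is a similar statement for the third iterate. For $\tau,\rho,\delta>0$ put
\[
\begin{gathered}
D=\tau\rho+\delta,\qquad m=D-1-\tau+\delta(\rho-\delta),\\
A=D\rho-\delta(\tau-\rho),\qquad C=D\tau+\delta(\tau-\rho).
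\end{gathered}
\]

\begin{Lemma}\label{three}
A sequence $\dots,u_k,y_k,z_k,u_{k+1},\dots$ with $y_k\ge0\ge z_k$ is a solution for $F$ if and only if $(-u_k)$ is a solution for $F_{A,C,\delta^3}$ with constant $m$ and
\[
Dy_k=1+\tau-u_{k+1}-\tau\delta u_k,\qquad Dz_k=\delta-\rho+\rho u_{k+1}-\delta^2u_k .
\]
\end{Lemma}
\begin{proof}
The equations \eqref{rec} centred at $y_k$ and $z_k$ are linear, and the displayed formulas solve them. The equation centred at $u_k$ then becomes $Au_k^++Cu_k^-=m+u_{k+1}+\delta^3u_{k-1}$.
\end{proof}

Both computations are local, so they also apply to finite pieces of solutions. Call $F$ \emph{full} if $\tau,\rho,\delta>0$ and $1/\tau+1/\rho<1/(1+\delta)$. For $\iota,\kappa\ge0$ this means $\iota\kappa>(1+\delta)^2$.

\begin{Lemma}\label{full}
Let $F$ be full and $c>0$. Put $U=c/\iota$ and $V=\tau U/\rho$. Every sign sequence is realized by a solution with constant $c$ such that
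\[
-U\le x_n\le V,\qquad \tau x_n^-+\rho x_n^+\ge c-(1+\delta)V>0 .
\]
\end{Lemma}
\begin{proof}
On $[-U,V]^{\mathbb Z}$, the quantity $c-x_{n+1}-\delta x_{n-1}$ lies between $c-(1+\delta)V>0$ and $\tau U$. Divide it by $\rho$ or by $-\tau$, according to the prescribed sign. This defines a continuous self-map of $[-U,V]^{\mathbb Z}$, which has a fixed point.
\end{proof}

Let $\mathcal C$ be the class of maps with $0<\delta\le1/10$, $\iota\ge0$ and $\kappa\ge4\sqrt\delta$. It contains $G_b$ for all nonzero $b\in[b_-,b_+]$.

\begin{Lemma}\label{pos}
We have $\RR\mathcal C\subset\mathcal C$. For $F\in\mathcal C$ some $\RR^nF$ is full, and for any such $n$ we have $h(F)\ge2^{-n}\log2$.
\end{Lemma}
\begin{proof}
Mark the parameters of $\RR F$ with primes. Then
\begin{equation}\label{primes}
\iota'=\rho^2-(1+\delta)^2=\kappa(\rho+1+\delta),\qquad
\kappa'=\tau\rho-(1-\delta)^2\ge\iota+\tau\kappa+4\delta .
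\end{equation}
So $\mathcal C$ is invariant, and $\iota,\kappa\to\infty$ under iteration.

Let $w$ be a bounded solution for $\RR F$ with constant $\kappa$, and let $M=\sup w_k^-$. From \eqref{rec} we get $-(1+\delta')M\le\kappa-\tau'M$, that is, $M\le1/(\rho+1+\delta)$. So the right side of \eqref{lift}, with $c=1$, is positive, and $w$ lifts to a bounded solution for $F$. Apply this $n$ times to the solutions of Lemma \ref{full}.
\end{proof}

For numerical bounds, let $\lambda_r>1$ solve $\lambda^{-1}+\dots+\lambda^{-r}=1$. The sign sequences with no $r$ consecutive minus signs form a subshift of entropy $\log\lambda_r$. Here $\lambda_2=\frac{1+\sqrt5}2$, $\lambda_3=1.8392\ldots$ and $\lambda_4=1.9275\ldots$.

\begin{Lemma}\label{runs}
Let $0<\delta<1$, $\tau=1+\delta$ and $\rho>0$. Put $P=\max_{1\le g\le r}g/(Ks_g-1)$ and $\eta=K\delta P/(1-\delta)$. If $P+\eta<1$, then $h(F)\ge\log\lambda_r$.
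\end{Lemma}
\begin{proof}
Take times $n_i$ with $g_i=n_{i+1}-n_i\in\{1,\dots,r\}$. For $(P_i)\in[0,P]^{\mathbb Z}$ put $\eta_i=K\sum_{l<i}\delta^{n_i-n_l}P_l\le\eta$. Consider the equations
\[
P_i=\frac{g_i-P_{i+1}-s_{g_i}\eta_i}{Ks_{g_i}-1}.
\]
The numerator lies in $[1-P-\eta,\,g_i]$. So there is a fixed point in $[0,P]^{\mathbb Z}$, and it is bounded away from zero. The equations allow us to define $x_{n_i}=P_i$ and
\[
x_{n_i+l+1}-x_{n_i+l}=1-\delta^l(KP_i+\eta_i)\qquad(0\le l<g_i).
\]
For $l\ge1$ this increment is at least $1-\eta>P$, so all the other terms are negative. The increments $v_n=x_{n+1}-x_n$ satisfy $v_n-\delta v_{n-1}=1-\delta-Kx_n^+$. This is \eqref{rec} with $c=1-\delta$.
\end{proof}

\section{Jumps of entropy for Lozi maps}
We treat both orientations at once. Put
\[
H_b=\LL_{1+|b|,b}\quad(b<0),\qquad H_b=\RR\LL_{1+b,b}=F_{1+4b+b^2,\ 1+b^2,\ b^2}\quad(b>0).
\]
In both cases $H_b$ has $\rho=1+\delta\le\tau$, and $\RR H_b=G_b$. For $H_b$ we have $m=\delta(\tau+2)-1$. So $m\le0$ exactly when $b\in[b_-,b_+]$, with equality only at $b_\pm$.

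For $0<|b|<1$, the zero solution for $G_b$ with constant $0$ lifts through Lemma \ref{two}, and all interpolated terms are positive. It gives an orbit $O$ of $\LL_{1+|b|,b}$ of period $p$:
\[
O=\Big(0,\frac1{1+|b|}\Big)\quad(b<0),\qquad
O=\Big(0,\frac{1+b}{1+b^2},\frac{-2b}{1+b^2},\frac{1-b}{1+b^2}\Big)\quad(b>0).
\]
For $b=0.4$ this is the orbit near which Yildiz placed his quadrilaterals.

\begin{Lemma}\label{apriori}
Let $0<\delta<1$ and $\tau,\rho\ge1+\delta$. Let $\lambda\ge1$ and $\theta\le\delta$ be the roots of $t^2-\tau t+\delta$, and put $B=1/(1-\theta)$. A recurrent solution is a negative constant or has nonnegative terms arbitrarily far in the past. It satisfies $x_{n+1}\le B-|x_n|$, and $x_n\ge1-\rho B$ whenever $x_{n-1}\ge0$.
\end{Lemma}
\begin{proof}
The sequence $v_n=x_{n+1}-\lambda x_n$ satisfies $v_n=1+\theta v_{n-1}-Kx_n^+$. If some $v_n$ exceeded $B$, then $v$ would tend to infinity in the past. So $v_n\le B$, and
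\[
x_{n+1}\le B+\lambda x_n-Kx_n^+\le B-|x_n| .
\]
If $x_{n-1}\ge0$, it follows that $x_n=1-\rho x_{n-1}-\delta x_{n-2}\ge1-\rho B$.

If all terms in the far past are negative, recurrence makes all terms nonpositive. Then $v$ is monotone, hence constant. So $x$ is monotone, hence constant.
\end{proof}

\begin{Proposition}\label{zero}
Let $0\ne b\in[b_-,b_+]$. Every recurrent orbit of $\LL_{1+|b|,b}$ in the plane is periodic. An ergodic measure on $\DD$ with $\mu(S)>0$ lives on $O$ or, if $b=b_\pm$, on one further orbit $O'$. The orbit $O'$ has period $3p/2$ and one zero per period.
\end{Proposition}
\begin{proof}
In Steps 1 and 2, $x$ is a recurrent solution for $H_b$ which is not a negative constant.

\emph{Step 1: negative terms are isolated.} We have $\tau\theta=\delta+\theta^2\le2\delta$, so $m\le0$ gives $\tau(\delta+\theta)\le1$. This is equivalent to $(\tau-1)(\rho B-1)\le1-\delta B$. Hence $0<x_n^-\le\rho B-1$ implies
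\[
-x_{n+1}\le\tau x_n^-+\delta B-1\le x_n^- .
\]
By Lemma \ref{apriori}, $M=\sup x_n^-$ is therefore finite, and it equals the supremum over those $n$ with $x_{n-1}\ge0$.

Now \eqref{rec} gives $x_{n+1}\le1+\delta M-|x_n|$. As in Lemma \ref{apriori}, we deduce $M\le\rho(1+\delta M)-1$, so $M\le\delta/(1-\rho\delta)$. If $x_n<0$, then
\[
x_{n+1}\ge1-\tau M-\delta(1+\delta M)\ge\frac{-m}{1-\rho\delta}\ge0 .
\]

\emph{Step 2: a Lyapunov function.} Put $d_n=1/\rho-x_n-x_{n+1}$. Then \eqref{rec} becomes
\begin{equation}\label{d}
d_n+\delta d_{n-1}=Kx_n^- .
\end{equation}
Let $Q=K\rho-\delta^2>1$, and note that $Q\delta=1+\rho m\le1$. If $x_n<0$, then $x_{n-1}\ge0$, so $d_{n-1}=-\delta d_{n-2}$ and $x_n=x_{n-2}+\rho d_{n-2}$. Using \eqref{d} at $n$ and $n-2$, we get
\[
-\delta d_{n-1}\le d_n=Q\delta\,d_{n-3}-Kx_{n-2}^+-K(Q-1)x_{n-2}^- .
\]
If $x_n\ge0$, then $d_n=-\delta d_{n-1}$. Thus $\max(|d_n|,|d_{n-1}|,|d_{n-2}|)$ is nonincreasing. By recurrence it is a constant $\Delta$.

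If $\Delta=0$, then $x_n\ge0$ and $x_n+x_{n+1}=1/\rho$ for all $n$. If $\Delta>0$, then $|d_n|=\Delta$ forces $m=0$, $x_n<0$, $x_{n-2}=0$ and $d_{n-3}=\Delta$. Such $n$ are arbitrarily large. So $x$ is the solution $\big(0,(1+\tau)/D,-1/D\big)$ of period three, given by $u\equiv0$ in Lemma \ref{three}. This settles the plane for $b<0$.

\emph{Step 3: reduction to $H_b$ for $b>0$.} Now let $x$ be a recurrent solution for $\LL_{a,b}$, where $a=1+b$ and $b<1/2$. Let $\alpha>0$ solve $\alpha^2+a\alpha=b$, and put $\beta=a+\alpha$. Then $\alpha<b$ and $\alpha<0.29$. The sequence $v_n=x_{n+1}+\beta x_n$ satisfies $v_n=1+\alpha v_{n-1}-2ax_n^-$. As before, $v_n\le E:=1/(1-\alpha)$ and $x_{n+1}\le E-|x_n|$.

Suppose $x_{n-1}\ge0>x_n$. For $\gamma\in\{0,\alpha\}$ put $a_\gamma=a-\gamma\ge1$. Since $aa_\gamma-b\ge a_\gamma b$,
\[
x_{n+1}-\gamma x_n=1+a_\gamma-(aa_\gamma-b)x_{n-1}+a_\gamma bx_{n-2}\ge1+a_\gamma-(aa_\gamma-b)E .
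\]
For $\gamma=0$ the right side is $E(1-b^2-\alpha(2+b))>0$. For $\gamma=\alpha$ it is $E((1-\alpha)^2-b^2)>(1-\alpha)/2$. So $x_{n+1}>0$ and
\[
\psi_n:=x_{n+1}-\alpha x_n-(1-\alpha)/2>0 .
\]
Also $\psi_i=-\beta\psi_{i-1}$ whenever $x_i\ge0$. Hence, if $l\ge2$ is even and $x_{n+1},\dots,x_{n+l}\ge0$, then $x_{n+l+1}>0$. So the next negative term is at an even distance from $n$.

If the far past is entirely negative, then $x$ is a recurrent orbit of a hyperbolic affine map, hence a negative constant. Otherwise all negative terms have indices of one parity. After a shift, Lemma \ref{two} shows that $-x_{2k}/(2b)$ is a recurrent solution for $H_b$.

For each such solution the terms \eqref{lift} are strictly positive. The negative constant gives $x\equiv1/2$. For $\Delta=0$ use $2b^2<1+b^2$. At $b_+$ the solution of period three is $(0,1.05\ldots,-0.26\ldots)$, for which the right side of \eqref{lift} exceeds $0.3$. So the only recurrent orbits with zeros are $O$ and the lift $O'$ of the last solution.

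\emph{Step 4: the boundary circle.} If $c=0$ and $x_0=0\ne x_1$, then by induction $|x_{n+1}|\ge a|x_n|-|b||x_{n-1}|\ge|x_n|$ for $n\ge1$. So no further zero occurs.
\end{proof}

The next lemma makes the upper and lower bounds for the jump agree.

\begin{Lemma}\label{equal}
For $F\in\mathcal C$ we have $h(\Sigma(F))\le h(F)$.
\end{Lemma}
\begin{proof}
As in Step 4, measures on the boundary give $S$ no mass. Let $x$ be a recurrent solution with a zero. If $x_0=0$, then $x_1\ge1-\delta B>0$, so all gaps are at least $2$. We prove two claims.

\emph{(a) If $\RR F$ is not full, all gaps are at least $4$.} By \eqref{primes},
\[
\kappa^2(\kappa+2)\le\iota'\kappa'\le(1+\delta^2)^2\le1.0201 .
\]
So $\kappa<0.625$, $\delta<\kappa/25<1/40$ and $\rho B-1\le1.11\kappa$. Also $\iota'\tau\rho\le\iota'\kappa'+\iota'\le\rho^2$, which gives $\tau\kappa\le\rho/(1+\rho)<0.623$. If $x_{n-1}\ge0\ge x_n$, then
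\begin{equation}\label{entry}
x_n\ge-1.11\kappa,\qquad x_{n+1}\ge1-1.11\tau\kappa-\delta B>0 .
\end{equation}
Thus nonpositive terms are isolated. If $x_0=0$, then $\rho x_1\ge(1+4\sqrt\delta)(1-\delta B)>1$, so $x_2<0<x_3$.

\emph{(b) If neither $\RR F$ nor $\RR^2F$ is full, all nonpositive terms have indices of one parity.} The estimates in (a), applied to $\RR F$, give $\kappa'<0.625$ and $\kappa(1+\kappa)^2\le\tau'\kappa'<0.623$. So $\kappa<0.345$ and $\delta<0.0075$. Since $\tau\rho\le1+\kappa'$, we get $\tau\kappa\le1.625\kappa/(1+\kappa)<0.417$.

Let $r>1$ and $\alpha<\delta$ be the roots of $t^2-\rho t+\delta$, and put $\psi_n=x_{n+1}+\alpha x_n-1/(1+r)$. If $x_n\le0$, then \eqref{entry} gives
\[
\psi_n>1-0.463-0.008-0.003-0.5>0 .
\]
Moreover $\psi_i=-r\psi_{i-1}$ when $x_i\ge0$, and $\psi_i>0$ implies $x_{i+1}>1/(1+r)-\alpha B>0$. So the next nonpositive term is at an even distance.

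Let $n\ge1$ be least such that $\RR^nF$ is full. If $n\ge2$, apply (b) and Lemma \ref{two} to $\RR^iF$ for $0\le i\le n-3$, and then (a) to $\RR^{n-2}F$. In all cases the gaps of $x$ are at least $2^n$. By Lemma \ref{pos}, $\sigma(F)\log2\le2^{-n}\log2\le h(F)$. Now use \eqref{upper}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\emph{(i)} Zero entropy on $[b_-,b_+]$ follows from Proposition \ref{zero}. Positive entropy elsewhere is Lemma \ref{beyond} in the Appendix.

\emph{(ii)} For $(a',b')$ near $(1+|b|,b)$, let $G'=\RR\LL_{a',b'}$ if $b<0$ and $G'=\RR^2\LL_{a',b'}$ if $b>0$. The constant produced by Lemma \ref{two} is, respectively,
\[
c'=a'-1-|b'|\qquad\text{or}\qquad c'=(a'-1+b')\big(a'^2-(1+b')^2\big).
\]
It has the sign of $a'-1-|b'|$. In the limit, $c'\to0$ and $G'\to G_b$.

\emph{Lower bound.} Let $c'>0$ and $0<t<h(G_b)$. By Proposition \ref{lsc}, $G'$ has a uniformly bounded invariant set of entropy greater than $t$. Multiply its solutions by $c'$. They become uniformly small, so the terms interpolated by \eqref{lift} are close to those used to construct $O$, and are positive. The set therefore lifts to $\LL_{a',b'}$. Thus, for every $0<|b|<1$,
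\begin{equation}\label{lower}
\liminf_{(a',b')\to(1+|b|,b),\ a'>1+|b'|}h(a',b')\ge J(b).
\end{equation}
On $[b_-,b_+]\setminus\{0\}$ we have $J>0$ by Lemma \ref{pos}. Lemma \ref{runs} applies to $G_b$ with the following rounded values:
\[
\begin{array}{c|cccc}
b&\delta&K&r&P+\eta\\\hline
b_-&0.09167&3.39445&2&0.992\\
0.4&0.0256&4.5472&3&0.916\\
b_+&0.04015&5.03101&3&0.856
\end{array}
\]
Since $\lambda_2>2^{2/3}$, this gives in particular
\begin{equation}\label{beats}
J(b_\pm)>\tfrac2{3p}\log2 .
\end{equation}

\emph{Upper bound.} Let $b\in[b_-,b_+]$. Take a sequence $(a',b')\to(1+|b|,b)$ along which $h\to t>0$, and along which either always $c'>0$ or always $c'\le0$. Take the measure given by Lemma \ref{usc}(b). By (i) and Lemma \ref{usc}(a), $t\le\mu(S)\log2$. By Proposition \ref{zero}, $\mu$ lives on $O$ or $O'$. In the second case $b=b_\pm$ and $t\le\frac2{3p}\log2$.

Suppose $\mu$ lives on $O$. In a sequence from the support of $\nu$, only every $p$-th sign is free. Let $\varepsilon$ be the sequence of free signs, negated if $p=2$. By Lemma \ref{two}, each word of $\varepsilon$ is realized, for infinitely many members of our sequence, by a finite solution for $G'$ with constant $c'$. Normalize $(w_0,w_{-1},c')$ to unit length and pass to the limit, first in the parameters and then in the word length. We obtain a solution $w$ for $G_b$ with constant $c$, such that $(w,c)\ne0$ and $\varepsilon_kw_k\ge0$.

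If $c'>0$, then $c\ge0$ and $\varepsilon\in\Sigma(G_b)$. So $t\le h(\Sigma(G_b))/p\le J(b)$, by Lemma \ref{equal}.

If $c'\le0$, then $c\le0$. The increments of $w$ satisfy $v_k=\delta v_{k-1}+c-Kw_k^+\le\delta v_{k-1}$, where $\delta,K$ refer to $G_b$. So they are first positive, then zero, then negative, with some stages possibly absent. Three consecutive zeros of $w$ would force $(w,c)=0$. Hence $w$ has at most two zeros, and its positive terms are consecutive. Only polynomially many words of each length arise, which contradicts $t>0$.

To sum up, $t\le J(b)$ if $c'>0$, by \eqref{beats}. If $c'\le0$, then
\begin{equation}\label{left}
b=b_\pm,\qquad \mu\text{ lives on }O',\qquad t\le\tfrac2{3p}\log2 .
\end{equation}
Together with \eqref{lower}, this proves (ii).

\emph{(iii)} The lower bounds come from the table. For the upper bounds, consider a run of negative terms in a recurrent solution for $G_b$. By Lemma \ref{apriori}, its first term is at least $1-\rho B$, and the increment leading to it is at least $1-(\rho+1)B$. Along the run the increments obey $v\mapsto1+\delta v$.

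For $b=0.4$, the first term exceeds $-2.62$ and the next increments exceed $0.9,1,1$. So runs have length at most $3$. For $b\in[b_-,0)$, the first term exceeds $-1.54$ and the next increments exceed $0.75,1$. So runs have length at most $2$. By Lemma \ref{code}, $J(0.4)\le\frac14\log\lambda_4<0.165$ and $J(b)\le\frac12\log\lambda_3<0.305$.

\emph{(iv)} Let $b$ approach $b_\pm$ from outside $[b_-,b_+]$. For $H_b$ we have $m\downarrow0$ and $C\ge A>2.6>2(1+\delta^3)$. So $F_{A,C,\delta^3}$ is full. Lemma \ref{full} gives sequences $u$ with arbitrary signs which tend uniformly to zero. The terms interpolated by Lemma \ref{three}, and by Lemma \ref{two} if $b>0$, are close to the nonzero terms of $O'$. So they have the required signs, and $h(1+|b|,b)\ge\frac2{3p}\log2$.

With \eqref{left}, this gives the two limits. By Proposition \ref{lsc}, $J$ is lower semi-continuous. So \eqref{beats} implies $J(b)>h(1+|b|,b)$ for these $b$, and \eqref{lower} gives the discontinuity.
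\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{global}}]
\emph{(i)} This follows from Proposition \ref{lsc}.

\emph{(ii)} If $j\ge\eta$, then $\sigma\ge\eta$ by \eqref{upper}. So some solution with $(x_1,c)\ne0$ has $x_0=x_k=x_n=0$, where $0<k<n\le2/\eta$. Fix $k$, $n$ and the signs of $x_1,\dots,x_{n-1}$. Then $x_k$ and $x_n$ are linear forms in $(x_1,c)$. Their determinant is a polynomial in $(a,b)$ which vanishes at our parameter.

This polynomial is nonzero at $(1/2,0)$. Indeed, there $x_k=0$ gives $x_n=c(1\pm\frac12\pm\cdots\pm2^{k+1-n})$. So $x_k=x_n=0$ forces $c=0$, and then $x_1=0$.

\emph{(iii)} By (i) and \eqref{upper}, it suffices to show that $\sigma\le1/2$ for $(a,b)\ne(1,-1)$. If $\mu(S)>1/2$, a gap $1$ occurs with positive probability. So the origin is periodic and carries $\mu$. Its cycle has exactly one gap $1$ and mean gap less than $2$, so all its other gaps equal $2$. The solution is
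\[
\dots,\ (a/|b|-1)/b,\ -1/b,\ 0,\ 0,\ 1,\ 1-a,\ \dots
\]
Hence $a=|b|=1$. For $b=1$ it continues $0,0,1,0,2,-1$, with a longer gap. So $b=-1$.

\emph{(iv)} On the segment, $j=J(b)$ by Theorem \ref{main}(ii), \eqref{beats} and \eqref{left}. By Lemma \ref{finite} in the Appendix and \eqref{upper}, the bound holds off a finite set and the lines $a=0$ and $a=1-b$. On $a=1-b$ with $b<b_-$ we have $\sigma\le1/2$, and $h\ge\frac13\log2$ by Lemma \ref{beyond}. So $j\le\frac16\log2$ there.

The remaining points of the two lines satisfy $|a|+|b|\le1$. Given $\beta>1$, all nearby maps are $\beta$-Lipschitz for the norm $\max(|x|,\beta|y|)$. So any compact subset of the plane is covered by $O(\beta^{2n})$ Bowen balls of order $n$ and fixed radius. Katok's formula for metric entropy \cite[Theorem 1.1]{K} gives $h\le2\log\beta$. Thus $j=0$ at these points.

For optimality, apply Lemma \ref{three} to $\LL_{a,b}$ near $(1-b_-,b_-)$, with $\delta=-b$. On the line $a=1+\delta$ we have $m=\delta^2+3\delta-1$, which has a simple zero at this point. So the curve $m=0$ crosses the line transversally, and contains an arc $\Gamma\subset\{a<1+\delta\}$ ending there. At nearby parameters with $m>0$, the argument for Theorem \ref{main}(iv) gives $h\ge\frac13\log2$. Hence $j\ge\frac13\log2-h$ on $\Gamma$ near its end.

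It remains to show that $h\to0$ along $\Gamma$. Otherwise \eqref{left} gives a measure over $O'$ with $h(\nu)>0$. Use Lemma \ref{three} with $m=0$ and pass to the limit as before. The negated free signs are realized by nonzero solutions for $F_{A,C,\delta^3}$ with constant $0$, that is, by points of its boundary circle. As in Step 4 of Proposition \ref{zero}, such a solution has at most one zero. By Lemma \ref{usc}(a), these sign sequences form a subshift of zero entropy, a contradiction.
\end{proof}

\appendix
\section{Appendix}
We prove here the two computational lemmas used above.

\begin{Lemma}\label{beyond}
We have $h(1+|b|,b)\ge\frac13\log2$ for $-1\le b<b_-$, and $h(1+b,b)>0$ for $b_+<b\le1$.
\end{Lemma}
\begin{proof}
All parameters refer to $H_b$, so $\rho=1+\delta$ and $m>0$. Put $e=1+\delta^3$. If $C\ge A>2e$, Lemma \ref{full} gives sequences $u$ as in Lemma \ref{three}, with arbitrary signs and
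\[
-V\le u_k\le U,\qquad U=\frac m{A-e},\qquad V=\frac{AU}C .
\]
Each positive $u_k$ satisfies
\begin{equation}\label{umin}
u_k\ge\frac{m-eV}A=\frac CA\Big(1-\frac eA-\frac eC\Big)V .
\end{equation}
If $U\le1$, then $y_k\ge0$. The condition $z_k\le0$ reads $\rho u_{k+1}-\delta^2u_k\le1$. For $b>0$, Lemma \ref{two} shows that a solution for $H_b$ with constant $c>0$ lifts to $\LL_{1+b,b}$, after rescaling, provided
\begin{equation}\label{cond}
bx_n-x_{n+1}\le c/(2b)\quad\text{for all }n .
\end{equation}

\medskip\noindent\textbf{Case 1: $-1\le b<b_-$.} Here $A=C=\rho(1+3\delta+\delta^2)>2e$ and $U=V=m/(4\delta\rho)\le3/(4\rho)$. We have
\[
u_{k+1}\le(m+U+\delta^3u_k)/A=U-\delta^3(U-u_k)/A .
\]
The resulting bound for $\rho u_{k+1}-\delta^2u_k$ is largest at $u_k=-U$. Since $A\le5\rho$, it is at most
\[
U\big(\rho+\delta^2-\tfrac25\delta^3\big)\le\tfrac34(1+0.6\,\delta/\rho)<1 .
\]
So every sign sequence gives an orbit, and $h\ge\frac13\log2$.

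\medskip\noindent\textbf{Case 2: $b_+<b\le0.74$.} Here $A=\tau s_3+2\delta\rho>4$ and $C/A\ge\tau/\rho>2$. From $\tau(1-\delta)>2\delta$ we get $A-e>s_3m$. So $U<1/s_3$ and $V<U/2$, whence $y_k\ge0\ge z_k$. Condition \eqref{cond} holds for the pairs $(u_k,y_k)$ and $(z_k,u_{k+1})$, because $2b^2\le s_3$ and $V<1/2$. For the pair $(y_k,z_k)$ it reads
\begin{equation}\label{cond2}
\alpha_1u_{k+1}+\alpha_0u_k\ge\gamma,
\end{equation}
where
\[
\alpha_1=1+b+b^2,\qquad \alpha_0=b^3(1+3b+b^2)<\alpha_1,\qquad \gamma=\tfrac12(b^3+4b^2+b-2-1/b).
\]
We use only sign sequences with no two consecutive negative $u_k$. These have positive entropy. The quantities $m$, $e$, $A$, $C$, $\tau/\rho$, $\alpha_1$, $\alpha_0/\alpha_1$ and $\gamma$ all increase with $b$, so it suffices to evaluate them at endpoints.

For $b\le0.65$ we have $m<1.545$, $e<1.08$, $A>4.18$ and $C>11.6$, so $V<0.18$. The left side of \eqref{cond2} is at least $-\alpha_1V>-0.38$, while $\gamma<-0.46$.

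For $0.65\le b\le0.74$ we have $e<1.165$, $A>7.64$, $C>25.8$ and $C/A>2.82$. By \eqref{umin}, each positive $u_k$ exceeds $2.26V$. Since $\alpha_1<2.24\alpha_0$, the left side of \eqref{cond2} is positive, while $\gamma<0$.

\medskip\noindent\textbf{Case 3: $0.74\le b\le1$.} Now $\delta>0.54$ and $K=2(1+b)^2>6$. We construct solutions with constant $c=\rho$. For these, \eqref{rec} is \eqref{d} with $d_n=1-x_n-x_{n+1}$.

Choose any times $n_i$ with $g_i=n_{i+1}-n_i\in\{3,5\}$. The system
\[
D_i=(1+N_i+N_{i+1})/s_{g_i},\qquad KN_{i+1}=D_{i+1}+\delta^{g_i}D_i
\]
has a solution $(N_i)\in[0,1/7]^{\mathbb Z}$, because $(1+\delta^3)/s_3\le2/3$ for $\frac12\le\delta\le1$. It satisfies $D_i\ge1/5$ and $N_i\ge1/40$. Put $x_{n_i}=-N_i$ and $d_{n_i+l}=(-\delta)^lD_i$ for $0\le l<g_i$. The first equation makes this definition of $x$ consistent. The second gives \eqref{d}, provided all the other terms are nonnegative.

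Between $n_i$ and $n_{i+1}$, the terms at even distance from $n_i$ increase, starting from $x_{n_i+2}=\rho D_i-N_i>0$. Those at odd distance decrease from $1+N_i-D_i<1$ to $\rho\delta^{g_i-2}D_i-N_{i+1}$. This last term is positive if $D_{i+1}/D_i<(K\rho-\delta^2)\delta^3$. That inequality holds because, for $\delta\ge0.54$,
\[
D_{i+1}/D_i\le\tfrac87s_5/s_3\le\tfrac87(1+\delta^3)<(6\rho-\delta^2)\delta^3 .
\]

Since $\rho/(2b)\ge1$, for \eqref{cond} it is enough to show $bx_n-x_{n+1}\le1$. By the monotonicity just described, we need only consider $n=n_{i+1}-1$. There $d_n\ge\delta^4/s_5$. For $b<1$ and $t=-\log b$ we have $bs_4/s_5=\sinh4t/\sinh5t\le4/5$, and equality holds at $b=1$. So $bd_n\ge b-4/5$. Using $KN_{i+1}=D_{i+1}+\delta d_n$ and $D_{i+1}\le9/(7s_3)$, we get
\begin{align*}
bx_n-x_{n+1}&=b-bd_n+(1+b)N_{i+1}\le b-\tfrac34bd_n+\frac{D_{i+1}}{2(1+b)}\\
&\le\frac b4+\frac35+\frac9{14(1+b+\dots+b^5)} .
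\end{align*}
This is less than $1$ when $(8-5b)(1+b+\dots+b^5)>90/7$. The left side increases on $[0,1]$ and exceeds $13.8$ at $b=0.74$. So every sequence $(g_i)$ gives an orbit of $\LL_{1+b,b}$, and the entropy is positive.
\end{proof}

\begin{Lemma}\label{finite}
Off the sets $a=0$ and $a=|1-b|$, only finitely many parameters have $\sigma(\LL_{a,b})>1/3$.
\end{Lemma}
\begin{proof}
We may discard the four points with $|a|=|b|=1$. Let $\mu$ be ergodic with $\mu(S)>1/3$. Then a block $0,0$, or a block $0,u,0$ with $a|u|=c$, has positive probability. Since $a\ne0$, such blocks require $c>0$ and determine at most three points. So $\mu$ lives on a periodic orbit in the plane.

Its cycle has at most one gap $1$ and at most two gaps $2$. A block $0,u,v,0$ with signs $\varepsilon,\varepsilon'$ satisfies $(b+\varepsilon\varepsilon'a^2)u=\varepsilon'a-1$, so there are at most four gaps $3$. The mean gap is less than $3$, so the least period $N$ is bounded. It therefore suffices to treat one period, one choice of signs $\varepsilon_n$, and one set of positions for the zeros, including $n=0$.

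Let $Z\subset\mathbb C^2$ be the algebraic set of $(a,b)$ for which the linear system
\[
x_{n+1}=c-\varepsilon_nax_n+bx_{n-1}\qquad(n\in\mathbb Z/N)
\]
has a nonzero solution $(x,c)$ with zeros at those positions. Putting $x_0=0$ leaves a square system in $x_1,\dots,x_{N-1},c$. Its determinant vanishes on $Z$ and, as a polynomial in $a$, has leading term $\pm a^{N-1}$.

Suppose $Z$ is infinite. Then it contains the zero set of an irreducible factor of this determinant. That factor has positive degree and constant leading coefficient in $a$, so $Z$ meets $b=0$. At such a point $c\ne0$, since otherwise $x\equiv0$. Each gap $g$ then gives $1\pm a\pm\dots\pm a^{g-1}=0$. So no gap is $1$, and therefore some gap is $2$. This forces $a=\pm1$ at that point, so all gaps are even. The cycle of gaps is thus $(2)$, $(2,2)$ or $(2,2,4)$.

Return to real orbits. The cycle $(2)$ gives $a=|1-b|$. The other two contain a block $0,u,0,-u,0$, so $u=-1/(1+b)$ and $a=|1+b|$. The cycle $(2,2)$ would also need $u=1/(1+b)$, which is impossible. In the cycle $(2,2,4)$, the block is followed by
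\[
\frac{1+2b}{1+b},\qquad 1-|1+2b|,\qquad -\frac{2+b}{b(1+b)},
\]
where the last term is computed backwards from the start of the block. Equation \eqref{rec} at the last term gives $|1+2/b|=1+b-b|1+2b|$. This has finitely many solutions.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} J.~Buzzi. Maximal entropy measures for piecewise affine surface homeomorphisms. \emph{Ergodic Theory Dynam. Systems}, 29:1723--1763, 2009.
\bibitem{GS} I.~Ghosh and D.~J.~W.~Simpson. Renormalisation of the two-dimensional border-collision normal form. arXiv:2109.09242, 2021.
\bibitem{IS} Y.~Ishii and D.~Sands. Lap number entropy formula for piecewise affine and projective maps in several dimensions. \emph{Nonlinearity}, 20:2755--2772, 2007.
\bibitem{K} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES}, 51:137--173, 1980.
\bibitem{KK} K.~Kilassa Kvaternik. Accumulation sets and zero entropy dynamics in the Lozi map. arXiv:2604.22632, 2026.
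\bibitem{M2} M.~Misiurewicz. Jumps of entropy in one dimension. \emph{Fund. Math.}, 132:215--226, 1989.
\bibitem{MS} M.~Misiurewicz and S.~\v Stimac. The zero entropy locus for the Lozi maps. \emph{Monatsh. Math.}, 208:471--484, 2025.
\bibitem{MSz} M.~Misiurewicz and W.~Szlenk. Entropy of piecewise monotone mappings. \emph{Studia Math.}, 67:45--63, 1980.
\bibitem{N} S.~Newhouse. Continuity properties of entropy. \emph{Ann. of Math.}, 129:215--235, 1989.
\bibitem{Y0} I.~B.~Yildiz. Monotonicity of the Lozi family and the zero entropy locus. \emph{Nonlinearity}, 24:1613--1628, 2011.
\bibitem{Y} I.~B.~Yildiz. Discontinuity of topological entropy for the Lozi maps. arXiv:1007.0071, 2010.
\bibitem{Yo} Y.~Yomdin. Volume growth and entropy. \emph{Israel J. Math.}, 57:285--300, 1987.
\end{thebibliography}

\end{document}
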